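# A short proof of the Chen–Freedman theorem on optimal homology bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Freedman measure a homology class by the radius of the smallest geodesic ball that carries it. For a complex with $n$ simplices and Betti number $\beta$, they computed a basis of minimum total size in randomized time $O(\beta^4n^3\log^2 n)$, later improved to $O(\beta n^3\log^2 n)$. We give a short, self-contained proof of both bounds. The algorithm is a single loop over cocycles, and its one subroutine is a one-line recurrence, which we analyse in full. In each fixed dimension the expected running time is $O(\beta n^3)$.

## 1. Introduction

Let $K$ be a simplicial complex with $n$ simplices, not necessarily connected. Homology has coefficients in $\mathbb F_2$. Choose $d\ge 0$ with $\beta=\dim H_d(K)\ge1$. All cycles and cocycles below have dimension $d$.

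For a vertex $p$, the *ball* $B(p,r)$ consists of the simplices whose vertices are all within distance $r$ of $p$ in the 1-skeleton. It is empty if $r<0$. As in [1], edges have length one; Section 4 treats arbitrary lengths.

The *size* $S(h)$ of a class $h\in H_d(K)$ is the least radius $r\ge0$ of a ball containing a cycle of $h$, or $\infty$ if there is no such ball. This agrees with the definition by relative homology in [1], because $H_d(B)\to H_d(K)\to H_d(K,B)$ is exact. A basis of $H_d(K)$ is *optimal* if the sum of its sizes is minimum.

**Theorem.** *There is a randomized algorithm that computes cycles $z_1,\dots,z_\beta$ and numbers $r_1,\dots,r_\beta$ such that*

- *$[z_1],\dots,[z_\beta]$ is an optimal basis of $H_d(K)$;*
- *$S([z_i])=r_i$, and $z_i$ lies in a ball of radius $r_i$.*

*The output is always correct. The expected running time is $O((d+1)\beta n^3)$ on a RAM with $O(\log n)$-bit words.*

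A $d$-simplex has $2^{d+1}-1$ faces, so $d+1\le\log_2(n+1)$. The time is therefore $O(\beta n^3\log n)$ uniformly in $d$. The logarithmic saving over earlier work uses word arithmetic. If finite-field arithmetic is charged bit by bit, our bound becomes $O(\beta n^3\log^2n)$.

### Previous results

Chen and Freedman [1, 2] proved the theorem with running time $O(\beta^4n^3\log^2n)$. Their algorithm is also randomized, since it calls Wiedemann's sparse rank algorithm [4]. Their journal paper [3] gives $O(\beta n^3\log^2n)$, the best bound I know in general dimension when $\beta$ is small.

Dey, Li and Wang [5] obtain $O(n^{\omega+1})$ using persistence and annotations, where $\omega$ is the matrix multiplication exponent. This is better for large $\beta$ but does not imply the Chen–Freedman bound for small $\beta$. Faster algorithms are known for $d=1$ [5].

The NP-hardness results in [1] concern other size measures and are not treated here.

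### What is new

The contribution is the proof. The table compares it with the argument of [1, 2]. With [3] I compare only the stated bound.

| Task | Chen–Freedman | This paper |
|---|---|---|
| Keep the classes independent | Seal each chosen cycle with new simplices, and prove that the other classes survive | Add one cocycle to others |
| Prove optimality | Show that sealing simulates the matroid greedy algorithm | Take a nonzero term of a determinant |
| Find the best ball | Persistence at one vertex, then stability between neighbouring centres | Decrease a counter |
| Test a ball | A rank formula and Wiedemann's algorithm (cited) | Recurrence (1), proved here |
| Extract a cycle | Matrix reduction and further rank tests | The test returns it |

The complex is never modified. We also do not need the assumption, used for the sealing lemma in [1], that a smallest ball carries only one nontrivial class. A reader willing to cite a sparse linear solver, as [1] does for rank, needs only Section 2. Section 3 removes that citation too. Beyond basic algebra, it uses only the Schwartz–Zippel lemma.

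**Credit.** The cocycle update is de Pina's method for cycle bases of graphs [6], used for first homology in [5]. Recurrence (1) is a form of the Lanczos iteration. Eberly and Kaltofen [7] analysed that iteration over finite fields with random diagonal scaling, and Giesbrecht, Lobo and Saunders [8] showed how to certify that a sparse system is inconsistent. So the existence of a fast solver is not new. I have not seen the form given here, in which the parity of the stopping time decides solvability. Its analysis rests on the classical fact that a generic diagonal quadratic form in characteristic two has no nontrivial zero.

## 2. The algorithm

We use one subroutine, which is constructed in Section 3.

**Ball test.** *Given a ball $B$ and a cocycle $\varphi$, one can find a cycle $z$ in $B$ with $\varphi(z)=1$, or determine that none exists, in expected time $O((d+1)n^2)$.*

This amounts to solving the sparse linear system $\partial z=0$, $\varphi(z)=1$, whose unknowns are indexed by the $d$-simplices of $B$.

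By Gaussian elimination, compute cocycles $\varphi_1,\dots,\varphi_\beta$ representing a basis of $H^d(K)$, the dual space of $H_d(K)$. Then run the following loop.

```
for i = 1, ..., β:
    r_i ← n
    for each vertex p:
        while B(p, r_i − 1) contains a cycle z with φ_i(z) = 1:
            z_i ← z;  r_i ← r_i − 1
    for each j > i:  φ_j ← φ_j + φ_j(z_i) φ_i
```

**Proof of the theorem.** The last line performs elementary operations, so the $\varphi_j$ always represent a basis of $H^d(K)$. The cocycle $\varphi_i$ does not change once round $i$ begins. Below, $\varphi_i$ denotes this final value.

*Sizes.* Since $\varphi_i$ is nonzero on $H_d(K)$, it takes the value 1 on some cycle, and hence on a cycle within a single connected component. That component is a ball of radius $n-1$. So some test in round $i$ succeeds. At the end of the round, $\varphi_i(z_i)=1$ and $z_i$ lies in a ball of radius $r_i$.

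When the loop leaves a vertex $p$, the cocycle $\varphi_i$ vanishes on all cycles in $B(p,r_i-1)$. This remains true as $r_i$ decreases. Hence, for every class $h$,

$$\varphi_i(h)=1\quad\Longrightarrow\quad S(h)\ge r_i. \tag{$*$}$$

In particular $S([z_i])=r_i$.

*Independence.* The update in round $i$ makes every $\varphi_j$ with $j>i$ vanish on $z_i$. Later updates only add these cocycles to one another, so they preserve this property. The matrix $(\varphi_j(z_i))$ is thus triangular with ones on the diagonal, and the $[z_i]$ form a basis.

*Optimality.* Let $h_1,\dots,h_\beta$ be any basis. The matrix $(\varphi_i(h_j))$ is invertible, so some term in the expansion of its determinant is nonzero. That is, there is a permutation $\pi$ with $\varphi_i(h_{\pi(i)})=1$ for all $i$. By $(*)$,

$$\sum_i S(h_{\pi(i)})\ \ge\ \sum_i r_i\ =\ \sum_i S([z_i]).$$

*Time.* In each round at most $n$ tests succeed, since each success decreases $r_i$, which stays nonnegative. Exactly one test per vertex does not succeed. So there are at most $2\beta n$ tests in all, with total expected cost $O((d+1)\beta n^3)$. The initial elimination costs $O(n^3)$, and the updates cost $O(\beta^2n)\le O(n^3)$. ∎

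## 3. The ball test

We use the Schwartz–Zippel lemma [9]: a nonzero polynomial of total degree at most $D$ in $m$ variables over a finite field $F$ vanishes at a uniformly random point of $F^m$ with probability at most $D/|F|$.

Let $M$ be a symmetric $m\times m$ matrix over $\mathbb F_2$ with zero diagonal, and let $b\in\mathbb F_2^m$. Let $F$ be a finite field of characteristic two. Then $v^{\mathsf T}Mv=0$ for all $v\in F^m$, because the off-diagonal terms cancel in pairs.

Choose $\xi\in F^m$ uniformly at random. Put $X=\operatorname{diag}(\xi)$ and $\langle u,v\rangle=u^{\mathsf T}Xv$. Starting from $q_{-1}=0$ and $q_0=b$, compute

$$y_j=\frac{Xq_j}{\langle q_j,q_j\rangle},\qquad q_{j+1}=q_{j-1}+My_j. \tag{1}$$

Stop at the first index $\ell\ge0$ with $\langle q_\ell,q_\ell\rangle=0$. We say that the run *breaks down* if $q_\ell\ne0$.

**Lemma.** *The run stops with $\ell\le m$, and it breaks down with probability at most $m^3/|F|$. If it does not break down, then $y=y_{\ell-1}+y_{\ell-3}+\cdots$, summed over nonnegative indices, satisfies*

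- *(a) $My=b$, if $\ell$ is even;*
- *(b) $My=0$ and $b^{\mathsf T}y=1$, if $\ell$ is odd.*

**Proof.** *Orthogonality.* We show by induction that the $q_j$ are pairwise orthogonal. Suppose that $q_0,\dots,q_j$ are, and that $y_j$ is defined. Since $y_i^{\mathsf T}v=\langle q_i,v\rangle/\langle q_i,q_i\rangle$, we have

$$y_i^{\mathsf T}q_k=\delta_{ik}\qquad(0\le i\le j,\ \ -1\le k\le j).$$

Therefore $y_j^{\mathsf T}q_{j+1}=y_j^{\mathsf T}q_{j-1}+y_j^{\mathsf T}My_j=0$. For $0\le i<j$, the symmetry of $M$ and the identity $My_i=q_{i+1}+q_{i-1}$ give

$$y_i^{\mathsf T}q_{j+1}=y_i^{\mathsf T}q_{j-1}+y_j^{\mathsf T}(q_{i+1}+q_{i-1})=\delta_{i,j-1}+\delta_{j,i+1}=0.$$

So $q_{j+1}$ is orthogonal to $q_0,\dots,q_j$, which completes the induction.

If $q_j\ne0$, then $q_0,\dots,q_j$ are linearly independent. Indeed, pairing a linear relation with $q_i$, for $i<j$, shows that its $i$th coefficient is zero, and then the last coefficient is zero too. Thus $q_j\neq0$ implies $j<m$, and so $\ell\le m$.

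*The output.* Suppose $q_\ell=0$. Sum $My_j=q_{j+1}+q_{j-1}$ over $j=\ell-1,\ell-3,\dots$. The sum telescopes. For even $\ell$ we get $My=q_\ell+q_0=b$. For odd $\ell$ we get $My=q_\ell+q_{-1}=0$, and orthogonality gives $b^{\mathsf T}y=q_0^{\mathsf T}y_0=1$.

*Breakdown.* Fix $j<m$, and suppose that some choice $\xi$ leads to a breakdown with $\ell=j$. Let $\mathbf X=\operatorname{diag}(x_1,\dots,x_m)$, where the $x_i$ are indeterminates. Over $\mathbb F_2[x_1,\dots,x_m]$, define

$$V=\big[\,b,\ (M\mathbf X)b,\ \dots,\ (M\mathbf X)^jb\,\big],\qquad G=\det(V^{\mathsf T}\mathbf XV).$$

Entry $(i,k)$ of $V^{\mathsf T}\mathbf XV$, for $0\le i,k\le j$, has degree at most $i+k+1$. Hence $\deg G\le(j+1)^2\le m^2$.

By (1), the independent vectors $q_0,\dots,q_j$ lie in the column space of $V(\xi)$. So they span it, and $V(\xi)$ has rank $j+1$. The nonzero vector $q_j$ is orthogonal to this whole space. The Gram determinant $G(\xi)$ is therefore zero.

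However, $G$ is not the zero polynomial. Otherwise $V^{\mathsf T}\mathbf XVc=0$ for some nonzero vector $c$ of polynomials, and $u=Vc$ would satisfy

$$x_1u_1^2+\dots+x_mu_m^2=0.$$

In characteristic two, squares have derivative zero. Differentiating with respect to $x_i$ therefore gives $u_i^2=0$ for each $i$. Thus $Vc=0$, so all minors of $V$ of order $j+1$ vanish identically. This contradicts $\operatorname{rank}V(\xi)=j+1$.

We have shown that every $\xi$ causing a breakdown at index $j$ is a zero of one fixed nonzero polynomial of degree at most $m^2$. By Schwartz–Zippel this has probability at most $m^2/|F|$. Summing over $j<m$ proves the lemma. ∎

### Applying the lemma

If the ball $B$ has no $d$-simplices, the answer is no. Otherwise let $A$ be the matrix of $\partial\colon C_d(B)\to C_{d-1}(B)$, which has no rows if $d=0$. Let $w$ be the vector of values of $\varphi$ on the $d$-simplices of $B$. Take

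$$M=\begin{pmatrix}0&A^{\mathsf T}\\A&0\end{pmatrix},\qquad b=\begin{pmatrix}w\\0\end{pmatrix},\qquad |F|\ge2n^3.$$

Here $m\le n$. Repeat (1) with fresh random choices until a run does not break down. The expected number of runs is at most two.

Apply to each coordinate of the resulting $y$ a fixed $\mathbb F_2$-linear map $F\to\mathbb F_2$ that sends 1 to 1. Since $M$ and $b$ have entries in $\mathbb F_2$, this preserves the equations in (a) and (b). Write the resulting binary vector as $\binom zu$.

- In case (a), $A^{\mathsf T}u=w$. Every cycle $z'$ in $B$ then has $\varphi(z')=u^{\mathsf T}Az'=0$, so the answer is no.
- In case (b), $Az=0$ and $w^{\mathsf T}z=1$. So $z$ is the required cycle.

Breadth-first search finds $B$ and $M$ in time $O((d+1)n)$. The matrix $M$ has at most $2(d+1)n$ nonzero entries, all equal to 1. A step of (1) thus takes $O((d+1)n)$ additions, $O(n)$ multiplications and one inversion in $F$. A run has at most $n$ steps.

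### Field arithmetic

It remains to recall the standard costs of these operations. When $e$ is a power of 3, the polynomial $t^{2e}+t^e+1$ is irreducible over $\mathbb F_2$ [10, Section 1.1]. Let $F$ be the quotient of $\mathbb F_2[t]$ by this polynomial, for the least such $e$ with $4^e\ge2n^3$. Elements have $O(\log n)$ bits, and the constant coefficient serves as the map $F\to\mathbb F_2$.

Addition is exclusive-or. For multiplication, tabulate once all products of polynomials with $\lceil\log_2(n+1)\rceil$ bits, in time $O(n^2\log n)$. A product in $F$, including reduction by the trinomial, then takes $O(1)$ look-ups, shifts and exclusive-ors. An inverse $a^{|F|-2}$ takes $O(\log n)$ multiplications.

A run therefore costs $O((d+1)n^2)$. This establishes the ball test and completes the proof of the theorem. ∎

With schoolbook bit arithmetic and no table, an addition costs $O(\log n)$ and a multiplication costs $O(\log^2n)$. A run then costs $O(n^2\log^2n)$, which gives the bound $O(\beta n^3\log^2n)$ stated in Section 1.

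## 4. Arbitrary edge lengths

The theorem also holds for arbitrary positive edge lengths, assuming that lengths can be added and compared in constant time. Only the search for the best ball changes. We use the standard device of visiting the candidates in random order, as in Chan [11].

Compute and sort all distances once, in time $O(n^3)$. In round $i$, let $\rho(p)$ be the least radius of a ball about $p$ that contains a cycle $z$ with $\varphi_i(z)=1$. It is either $\infty$ or one of the at most $n$ finite distances from $p$.

Visit the vertices in uniformly random order, keeping the smallest value $r$ of $\rho$ seen so far, initially $\infty$. At $p$, one ball test at the largest distance from $p$ that is less than $r$ decides whether $\rho(p)<r$. If there is no such distance, the answer is no. When $\rho(p)<r$, binary search finds $\rho(p)$ and a corresponding cycle with $O(\log n)$ further tests.

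The $k$th vertex strictly improves on all earlier ones with probability at most $1/k$. So a round uses at most $n+O(\log^2n)=O(n)$ tests in expectation. It ends with $r_i=\min_p\rho(p)$, so $(*)$ holds, and the rest of Section 2 is unchanged.

## References

1. C. Chen and D. Freedman, *Quantifying homology classes*, STACS 2008, 169–180. arXiv:0802.2865.
2. D. Freedman and C. Chen, *Measuring and localizing homology classes*, 2007. arXiv:0705.3061.
3. C. Chen and D. Freedman, *Measuring and computing natural generators for homology groups*, Computational Geometry 43 (2010), 169–181.
4. D. H. Wiedemann, *Solving sparse linear equations over finite fields*, IEEE Transactions on Information Theory 32 (1986), 54–62.
5. T. K. Dey, T. Li and Y. Wang, *Efficient algorithms for computing a minimal homology basis*, LATIN 2018. arXiv:1801.06759.
6. J. C. de Pina, *Applications of shortest path methods*, PhD thesis, University of Amsterdam, 1995.
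7. W. Eberly and E. Kaltofen, *On randomized Lanczos algorithms*, ISSAC 1997.
8. M. Giesbrecht, A. Lobo and B. D. Saunders, *Certifying inconsistency of sparse linear systems*, ISSAC 1998.
9. J. T. Schwartz, *Fast probabilistic algorithms for verification of polynomial identities*, Journal of the ACM 27 (1980), 701–717.
10. J. H. van Lint, *Introduction to Coding Theory*, 3rd ed., Springer, 1999.
11. T. M. Chan, *Geometric applications of a randomized optimization technique*, Discrete & Computational Geometry 22 (1999), 547–567.
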